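# A short proof that contact homeomorphisms do not depend on the choice of norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Spaeth proved that every topological contact dynamical system is arbitrarily close to a continuous one with the same time-one map. In particular, the $L^{(1,\infty)}$ and $L^\infty$ norms define the same group of contact homeomorphisms. We give a short, self-contained proof of their full statement, including the strictly contact case. It uses only time changes and group operations, and requires no regularization of isotopies. A separate section gives a short construction of non-smooth examples of the kind they obtained.

## 1. The theorem

Let $M$ be a closed connected manifold of dimension $2n+1\ge 3$ with a contact form $\alpha$. For a continuous function $K$ on $M$ or on $[0,1]\times M$, write $|K|$ for its maximum norm. For $K$ on $M$, put
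$$\|K\|=\max K-\min K+|\operatorname{mean}K|,$$
where the mean is taken with respect to $\alpha\wedge(d\alpha)^n$. The mean lies between the minimum and the maximum, so $|K|\le\|K\|\le3|K|$. For time-dependent functions, put
$$\|H\|_1=\int_0^1\|H_t\|\,dt,\qquad \|H\|_\infty=\max_t\|H_t\|.$$
The first is the $L^{(1,\infty)}$ norm. Fix a Riemannian distance $d$, and for homeomorphisms put
$$\bar d(\phi,\psi)=\max_x d(\phi(x),\psi(x))+\max_x d(\phi^{-1}(x),\psi^{-1}(x)).$$
For isotopies, take the maximum over $t$.

A *smooth system* $(\Phi,H,h)$ consists of a smooth contact isotopy $\Phi=\{\phi_t\}_{0\le t\le1}$ with $\phi_0=\mathrm{id}$, its Hamiltonian $H_t=\alpha(\dot\phi_t\circ\phi_t^{-1})$, and its conformal factor, defined by $\phi_t^*\alpha=e^{h_t}\alpha$.

Now let $\Phi$ be a continuous isotopy of homeomorphisms, $h$ a continuous function on $[0,1]\times M$, and $H\in L^1([0,1],C(M))$. Following [MS1, MS2], we call $(\Phi,H,h)$ a *topological system* if there are smooth systems $(\Phi_i,H_i,h_i)$ with
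$$\bar d(\Phi_i,\Phi)+|h_i-h|+\|H_i-H\|_1\longrightarrow0 .$$
It is a *continuous system* if this holds with $\|\cdot\|_\infty$ in place of $\|\cdot\|_1$. In either case it is *strict* if the approximating systems can be chosen with $h_i=0$.

**Theorem 1** (Müller–Spaeth [MS2, Main Lemma 5.5 and Lemma 5.9]). *Let $(\Phi,H,h)$ be a topological system and let $\varepsilon>0$. There is a continuous system $(\Psi,F,f)$ with the same time-one map such that $\Psi$, $\Psi^{-1}$, $F$ and $f$ are smooth on $[0,1)\times M$. It can be chosen to satisfy whichever one of the following is prescribed:*

**(a)** $\ \bar d(\Psi,\Phi)<\varepsilon,\quad |f-h|<\varepsilon,\quad \|F-H\|_1<\varepsilon$;

**(b)** $\ \bar d(\Psi,\mathrm{id})<\bar d(\Phi,\mathrm{id})+\varepsilon,\quad |f|<|h|+\varepsilon,\quad \|F\|_\infty<\|H\|_1+\varepsilon$.

*If the given system is strict, the new one can be chosen strict.*

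Every continuous system is topological, since $\|\cdot\|_1\le\|\cdot\|_\infty$. Thus Theorem 1 immediately gives the following.

**Corollary** ([MS2, Theorems 5.4, 5.8 and 10.7]). *Topological and continuous systems have the same time-one maps, and the same holds for strict systems:*
$$\mathrm{Homeo}_{(1,\infty)}(M,\xi)=\mathrm{Homeo}_\infty(M,\xi),\qquad \mathrm{Homeo}_{(1,\infty)}(M,\alpha)=\mathrm{Homeo}_\infty(M,\alpha),$$
*where $\xi=\ker\alpha$. For a given time-one map, the infimum of $\|H\|_1$ over strict topological systems equals the infimum of $\|H\|_\infty$ over strict continuous systems.*

## 2. Previous proofs and what is new

Polterovich [P, Lemma 5.1.C and §5.2] proved that the two norms give the same Hofer metric. He perturbs an isotopy by a small loop so that its speed never vanishes, and then parametrizes it by arc length. Müller [M] combined this regularization with an infinite concatenation to prove norm independence for Hamiltonian homeomorphisms.

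Müller and Spaeth [MS2, §§7–9] adapted that argument to prove Theorem 1. They credit the strict group equality for regular contact forms to Banyaga and Spaeth [BS]. The proof in [MS2] is the only earlier proof of the full Theorem 1 that I know.

What is new here is the proof. It makes three simplifications.

1. **No regularization.** We integrate a smooth positive majorant of the speed, so zeros of the speed cause no difficulty. One elementary lemma replaces all of [MS2, §7] (variations of loops, transversality, and a separate perturbation in the strict case), as well as Lemmas 8.3 and 8.4 there.

2. **The endpoint is corrected by multiplication.** We multiply a smooth approximant by a path that is small in the $L^\infty$ sense. For (a), the approximant is not reparametrized at all. The reparametrization and boundary-flattening estimates of [MS2, Lemmas 8.1 and 8.2] are therefore unnecessary.

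3. **Convergence is checked at one point.** We treat a map and its conformal factor as one element of a topological group. The moduli of continuity and the three Cauchy estimates of [MS2, §9] reduce to the continuity at $t=1$ of one path and its Hamiltonian.

The strict case needs no separate argument. In fact, the construction stays inside any given subgroup (Remark 1).

I retain Müller's idea of joining the endpoints of successive approximants on dyadic time intervals. The time-change lemma is a variant of the classical arc-length construction. Nakamura [N, §3] uses related time changes to bound the maximum or minimum of a contact Hamiltonian. The group $G$ below is the group of admissible homeomorphisms of the symplectization from [MS1]. No result of these papers is used in the proof.

## 3. Proof of Theorem 1

### Notation

Let $G=\mathrm{Homeo}(M)\times C(M)$, with product and metric
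$$(\phi,h)(\psi,k)=(\phi\circ\psi,\ h\circ\psi+k),\qquad D\big((\phi,h),(\psi,k)\big)=\bar d(\phi,\psi)+|h-k|.$$
The identity is $\mathbf 1=(\mathrm{id},0)$, and $(\phi,h)^{-1}=(\phi^{-1},-h\circ\phi^{-1})$. Since $M$ is compact, $\mathrm{Homeo}(M)$ is a topological group and $(h,\psi)\mapsto h\circ\psi$ is continuous. Hence $G$ is a topological group. Contact diffeomorphisms, paired with their conformal factors, form a subgroup.

A *smooth path* $a(t)=(\phi_t,h_t)$ means a smooth family in this subgroup, with any starting point. Write $H^a$ for its Hamiltonian. Its *speed* is $\|H^a_t\|$, and its *length* is the integral of its speed. For a time change $\zeta$ and a pointwise product $ab$, the chain rule gives
$$H^{a\circ\zeta}_t=\zeta'(t)\,H^a_{\zeta(t)},\qquad H^{ab}_t=H^a_t+(e^{h_t}H^b_t)\circ\phi_t^{-1}.$$
Consequently, for any $C\ge3e^{|h|}$,
$$C^{-1}\|H^b_t\|\ \le\ \|H^{ab}_t-H^a_t\|\ \le\ C\,\|H^b_t\|. \tag{1}$$

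### A time change

**Lemma.** *Let $a:[0,1]\to G$ be a smooth path of length less than $L$, and let $I$ be a compact interval of length $T>0$. There is a smooth nondecreasing map $\zeta:I\to[0,1]$, equal to $0$ near the left end and to $1$ near the right end, such that $a\circ\zeta$ has speed less than $L/T$.*

*Proof.* The speed of $a$ is continuous, so there is a smooth function $\mu(t)>\|H^a_t\|$ with $\ell:=\int_0^1\mu<L$. Since $\mu>0$, the map $s(t)=\int_0^t\mu$ is a diffeomorphism $[0,1]\to[0,\ell]$. Since $\ell<L$, there is a smooth map $\lambda:I\to[0,\ell]$, equal to $0$ and $\ell$ near the respective ends, with $0\le\lambda'<L/T$. Put $\zeta=s^{-1}\circ\lambda$. Then
$$\zeta'(t)\,\|H^a_{\zeta(t)}\|\le\zeta'(t)\,\mu(\zeta(t))=\lambda'(t)<L/T.\qquad\square$$

### The construction

Let $(\Phi_i,H_i,h_i)$, $i\ge0$, be smooth systems converging to $(\Phi,H,h)$. The paths $g_i=(\Phi_i,h_i)$ converge uniformly in $G$ to $g=(\Phi,h)$. Hence the union $S$ of the images of $g$ and all the $g_i$ is compact. Fix $C$ such that (1) holds whenever $a$ takes values in $S$. Passing to a subsequence, assume that
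$$\|H_{i+1}-H_i\|_1<4^{-i}/C .$$
Write $p_i=g_i(1)$ and $p=g(1)$.

**Step 1. A path through the endpoints.** The smooth path $\delta_i=g_i^{-1}g_{i+1}$ runs from $\mathbf 1$ to $p_i^{-1}p_{i+1}$. By (1) with $a=g_i$ and $b=\delta_i$, its length is less than $4^{-i}$. Moreover, $\delta_i\to\mathbf 1$ uniformly, because $(x,y)\mapsto x^{-1}y$ is uniformly continuous on $S\times S$.

Let $t_i=1-2^{-i}$ and $I_i=[t_i,t_{i+1}]$. The Lemma gives $\zeta_i:I_i\to[0,1]$ such that $\delta_i\circ\zeta_i$ has speed less than $2^{1-i}$. Define
$$c(t)=p_i\,\delta_i(\zeta_i(t))\quad\text{for }t\in I_i,\qquad c(1)=p .$$
The path $c$ equals $p_i$ near $t_i$, so it is smooth on $[0,1)$. It is continuous at $1$, because $p_i\to p$ and $\delta_i\to\mathbf 1$ uniformly. By (1) with the constant path $a=p_i$, its speed on $I_i$ is at most $C\,2^{1-i}$.

**Step 2. Correcting the endpoint.** Define
$$\kappa_i(t)=p_i^{-1}\,c(\max\{t,t_i\}).$$
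This continuous path equals $\mathbf 1$ on $[0,t_i]$ and ends at $p_i^{-1}p$. It is smooth on $[0,1)$, because $c$ is constant near $t_i$. Since $p_i\to p$ and $c$ is continuous at $1$, we have $\kappa_i\to\mathbf 1$ uniformly. By (1) with $a=p_i$, the speed of $\kappa_i$ on $I_j$, $j\ge i$, is at most $C^2\,2^{1-j}$.

For each $i$, let $a_i:[0,1]\to S$ be any smooth path from $\mathbf 1$ to $p_i$, and put
$$u_i=a_i\,\kappa_i .$$
Then $u_i$ is a continuous path from $\mathbf 1$ to $p$. It is smooth on $[0,1)$, and hence so is its inverse. Its Hamiltonian $F_i$ equals $H^{a_i}$ on $[0,t_i]$, and (1) gives
$$\|F_{i,t}-H^{a_i}_t\|\le C^3\,2^{1-j}\qquad(t\in I_j,\ j\ge i). \tag{2}$$
Thus $F_i$ extends continuously to $[0,1]\times M$, with $F_{i,1}=H^{a_i}_1$.

For $0<r<1$, the path $t\mapsto u_i(rt)$ is a smooth system with Hamiltonian $rF_i(rt,x)$. As $r\to1$, these paths and Hamiltonians converge uniformly to $u_i$ and $F_i$, by uniform continuity. So $u_i$ and $F_i$ form a continuous system with the required time-one map.

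Finally, $S$ is compact, so $\sup_{x\in S}D(xy,x)\to0$ as $y\to\mathbf 1$. Together with (2), this gives
$$\max_t D(u_i(t),a_i(t))+\|F_i-H^{a_i}\|_\infty\longrightarrow0. \tag{3}$$

**Step 3. The choice of $a_i$.** For (a), take $a_i=g_i$. By (3) and the convergence of the approximants, (a) holds for large $i$.

For (b), use the Lemma with $I=[0,1]$ to obtain a time change $a_i$ of $g_i$ with
$$\|H^{a_i}\|_\infty<\|H_i\|_1+2^{-i}.$$
The paths $a_i$ and $g_i$ have the same image. Hence the isotopy of $a_i$ is at distance $\bar d(\Phi_i,\mathrm{id})$ from the identity, and its conformal factor has norm $|h_i|$. Since
$$\bar d(\Phi_i,\mathrm{id})\to\bar d(\Phi,\mathrm{id}),\qquad |h_i|\to|h|,\qquad \|H_i\|_1\to\|H\|_1,$$
statement (b) follows from (3) for large $i$.

If all $h_i$ vanish, every path above, including $t\mapsto u_i(rt)$, lies in the subgroup $\mathrm{Homeo}(M)\times\{0\}$. The resulting system is then strict. This proves Theorem 1. $\blacksquare$

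**Remark 1.** For $t<1$, the element $u_i(t)$ is a finite product of values of the $g_j$ and their inverses. So if the approximating isotopies lie in a subgroup $\Gamma$ of the contact diffeomorphism group, then $\Psi$ lies in $\Gamma$ for all $t<1$. For example, the construction preserves support in a given closed set, equivariance under a group action, and invariance of a closed submanifold.

**Remark 2.** On a closed symplectic manifold, use normalized Hamiltonians, the oscillation norm, and zero conformal factors. Then (1) holds with $C=1$, and the same proof gives Müller's theorem $\mathrm{Hameo}_{(1,\infty)}=\mathrm{Hameo}_\infty$ from [M].

## 4. Non-smooth examples

This section is independent of Section 3. In [MS2, §11], Müller and Spaeth analyse a singular twist to obtain a non-Lipschitz contact homeomorphism. They use it to conjugate two smooth contact flows that are not conjugate by a contact $C^1$-diffeomorphism.

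The standard device of disjoint shrinking supports gives a shorter construction. It also excludes $C^1$ conjugacies that are not contact.

**Theorem 2.** *On every $(M,\alpha)$ as above there is a continuous system whose time-one map $\psi$ is not Lipschitz. Moreover, there are smooth autonomous contact vector fields $X$ and $Y$ whose flows are conjugate by $\psi$, but not by any $C^1$-diffeomorphism.*

*Proof.* Work in a compact part of a Darboux chart, with coordinates $w=(x,y)\in\mathbb R^{2n}$ and $z$, in which $\alpha=dz+\frac12\sum(x_j\,dy_j-y_j\,dx_j)$. Put $J(x,y)=(-y,x)$. The contact vector field $X_K$ of a function $K$ is given by
$$\dot w=J\nabla_wK+\tfrac12(\partial_zK)\,w,\qquad \dot z=K-\tfrac12\,w\cdot\nabla_wK. \tag{4}$$
The conformal factor of its flow is the integral of $\partial_zK$ along trajectories.

Choose disjoint open intervals $Z_k$, $k\ge1$, shrinking to $0$, and points $z_k\in Z_k$. Choose smooth $[0,1]$-valued functions $\chi_k(z)$ and $\rho(w)$ as follows: $\chi_k$ is positive exactly on $Z_k$ and equals $1$ near $z_k$, while $\rho$ is positive exactly on the open unit ball and equals $1$ near $0$. For $r_k>0$, put
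$$\beta_k=\chi_k(z)\,\rho(w/r_k),\qquad B_k=\{\beta_k>0\},\qquad q_k=(0,z_k).$$

*The homeomorphism.* Let $P_k=k\,\beta_k\,x_1y_1$. Choose $r_k\to0$ so small that $|P_k|$ and $|\partial_zP_k|$ are less than $1/k$. The flow of $P_k$ preserves $B_k$ and fixes its complement pointwise. For $0\le t\le1$, its conformal factor vanishes outside $B_k$ and is bounded by $1/k$.

The sets $B_k$ are disjoint, and their diameters tend to $0$. Therefore the flows of $P_1+\dots+P_m$ converge uniformly as $m\to\infty$, together with their inverses, Hamiltonians and conformal factors. The limit is a continuous system. Its time-one map $\psi$ agrees on $B_k$ with the time-one map $\psi_k$ of $P_k$, and is the identity outside $\bigcup B_k$.

By (4), $q_k$ is fixed, and the differential $A_k=d\psi(q_k)$ multiplies $\partial_{x_1}$ by $e^{-k}$ and $\partial_{y_1}$ by $e^k$. Hence $\psi$ is not Lipschitz.

*The flows.* Let $Q_k=\frac12\beta_k\,(w\cdot w)$. Choose $\varepsilon_k>0$ decreasing so fast that
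$$X=\sum_k\varepsilon_kX_{Q_k},\qquad Y=\sum_k\varepsilon_k(\psi_k)_*X_{Q_k}$$
converge in $C^\infty$. Both are contact vector fields, and the $k$-th term of each vanishes outside $B_k$. Thus $\psi$ conjugates their flows.

For a vector field $V$ with flow $\phi_V^t$, consider
$$N(V)=\sup\big\{\|d\phi_V^t(q)\|_{\mathrm{op}} : V(q)=0,\ t\in\mathbb R\big\}.$$
By the chain rule and compactness of $M$, finiteness of $N(V)$ is invariant under $C^1$ conjugacy.

Suppose $X(q)=0$. If $q$ lies in no $B_k$, every term of $X$ vanishes to infinite order at $q$, so the linearization of $X$ at $q$ is zero. If $q=(w,z)\in B_k$, then $\varepsilon_kQ_k(q)=\alpha(X(q))=0$, so $w=0$. By (4), the linearization is then $\varepsilon_k\chi_k(z)J\oplus0$. In both cases the linearized flow is the identity or a Euclidean rotation in the chart. Hence $N(X)<\infty$.

On the other hand, $Y(q_k)=0$. At time $t=\pi/(2\varepsilon_k)$,
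$$d\phi_Y^t(q_k)=A_k\,(J\oplus1)\,A_k^{-1}$$
sends $\partial_{x_1}$ to $e^{2k}\partial_{y_1}$. Hence $N(Y)=\infty$, and the flows are not $C^1$ conjugate. $\blacksquare$

## References

[BS] A. Banyaga and P. Spaeth, *Uniqueness of contact Hamiltonians of topological strictly contact isotopies*, arXiv:0812.2461.

[M] S. Müller, *The group of Hamiltonian homeomorphisms in the $L^\infty$-norm*, J. Korean Math. Soc. 45 (2008); arXiv:0705.1177.

[MS1] S. Müller and P. Spaeth, *Topological contact dynamics I: symplectization and applications of the energy-capacity inequality*, arXiv:1110.6705.

[MS2] S. Müller and P. Spaeth, *Topological contact dynamics II: topological automorphisms, contact homeomorphisms, and non-smooth contact dynamical systems*, arXiv:1203.4655. Numbering refers to the March 2012 version.

[N] L. Nakamura, *A new metric on the contactomorphism group of orderable contact manifolds*, arXiv:2307.10905.

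[P] L. Polterovich, *The Geometry of the Group of Symplectic Diffeomorphisms*, Birkhäuser, 2001.
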